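\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{The least damped quasi-normal mode in each radiative multipole of the Ay\'on--Beato--Garc\'ia black hole surrounded by quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the least damping rate $\gamma$ in the full quasi-normal spectrum of each multipole $l\geq1$ of scalar, electromagnetic and gravitational perturbations of the Ay\'on--Beato--Garc\'ia black hole surrounded by quintessence. We prove that $\gamma$ is comparable to $\min\{\lambda,\,l\kappa\Omega/\lambda\}$. Here $\Omega$ and $\lambda$ are the orbital frequency and Lyapunov exponent of the photon sphere, and $\kappa$ is the smaller of the two surface gravities. The constants depend only on the state parameter $\omega_q$, so the law is uniform in $l$ and up to the extremal, Nariai, ultracold and weak quintessence limits. The photon-sphere mode sets the relaxation time when $l\gg\lambda^2/(\kappa\Omega)$, and a slower mode exists when $l\ll\lambda^2/(\kappa\Omega)$. In particular, the relaxation time diverges as the quintessence parameter $c$ tends to zero, and near the ultracold point $\gamma$ can exceed the Hawking temperature by an unbounded factor. The law also holds for the same wave equations on Reissner--Nordstr\"om--de Sitter black holes.
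\\
\\
{\it Keywords:} Regular black holes, quasi-normal modes, quintessence, spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole settles down through its quasi-normal modes (QNMs), and the mode with the smallest damping rate fixes how long this takes. Most calculations follow the modes generated at the top of the potential barrier. Whether these are the slowest ones is a separate question, especially when the black hole is enclosed by a second horizon.

Such a horizon appears in Kiselev's model of quintessence \cite{Kiselev}, whose QNMs were studied in \cite{ChenJing} and in many later works. Sotelo Carrillo, Pedraza, L\'opez and Arceo \cite{Source} combined this model with the regular black hole of Ay\'on--Beato and Garc\'ia (ABG) \cite{ABG}. With the asymptotic iteration and WKB methods they computed three overtones for $l\leq4$, at $\omega_q=-2/3$ and $-4/9$ and at selected values of the charge $g$ and the quintessence parameter $c$. They reported that the oscillation frequency rises with $g$ and falls with $c$, and that the damping rate falls with both. They concluded that the relaxation time grows with $c$.

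More is known for de Sitter black holes. Cardoso {\it et al.} \cite{Cardoso} found numerically three competing families, the photon-sphere, de Sitter and near-extremal modes; see also \cite{KZ}. Each has been established rigorously in its own limit. S\'a Barreto and Zworski \cite{SZ} and Hitrik and Zworski \cite{HZ} described the photon-sphere modes of a fixed Schwarzschild--de Sitter black hole as $l\to\infty$, and the low frequencies in that setting are treated in \cite{SZ,BH}. Hintz and Xie \cite{HX} obtained the de Sitter modes at fixed $l$ as the mass tends to zero. Hintz \cite{Hintz} obtained the near-extremal modes of Reissner--Nordstr\"om--de Sitter black holes. These theorems give precise asymptotics in one limit at a time. To our knowledge, no estimate of the least damping rate has been published that is uniform in both the multipole and the black hole parameters.

In this work we prove such an estimate from above and from below. It covers all overtones and all $l\geq1$, for the three wave equations of \cite{Source}, and it includes the whole parameter regions considered there. As in \cite{Source}, perturbations of the matter sources are neglected. The coupled equations of nonlinear electrodynamics \cite{MS} are a different problem.

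Section \ref{sec.geo} describes the horizons and the photon sphere, with estimates that survive when horizons merge. Section \ref{sec.pot} turns these into uniform properties of the effective potentials. Section \ref{sec.qnm} states and proves the main theorem and compares it with the trends of \cite{Source}. Section \ref{sec.con} contains the conclusions.

\section{Horizons of the ABG black hole surrounded by quintessence}\label{sec.geo}

In units of the mass, the line element is $ds^2=-f\,dt^2+dr^2/f+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$ with
\begin{equation}
f=1-h-c\,r^n,\qquad h=\frac{2r^2}{(r^2+g^2)^{3/2}}-\frac{g^2r^2}{(r^2+g^2)^2},\qquad n=-3\omega_q-1 .
\end{equation}
We fix $-1\leq\omega_q<-1/3$, so that $0<n\leq2$, and take $0\leq g\leq2$. The three-horizon regions of \cite{Source} have $g^2<1.41$. By a black hole we mean a pair $(g,c)$ for which $f>0$ between two simple zeros $0<r_h<r_c<\infty$. Its surface gravities are $\kappa_h=f'(r_h)/2$ and $\kappa_c=-f'(r_c)/2$. We put $U=f/r^2$.

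Throughout, $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $\omega_q$, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$ hold.

\medskip\noindent{\bf Lemma 1.} {\it Let $c\geq0$, and let $r_h>0$ satisfy $f(r_h)=0$ and $f'(r_h)\geq0$. Then $1/2<r_h\leq2(n+1)/n$, $c\leq2^n$, and $f\leq1$ for $r\geq r_h$. The function $f$ has at most three zeros in $[r_h,\infty)$, counted with multiplicity.

Suppose also that $f>0$ just to the right of $r_h$. Then $r_h$ is at most a double zero. There is exactly one larger zero $r_c$, which is simple (if $c=0$ there is none, and we set $r_c=\infty$). In $(r_h,r_c)$ the function $U$ has exactly one critical point $r_p$, a nondegenerate maximum.}

\medskip\noindent{\it Proof.} Let $z=(r^2+g^2)^{-1/2}$ and $v=g^2z^2<1$. Then $h=(1-v)(2z-v)$ and $rh'=2(1-v)[v(1-2v)-z(1-3v)]$. Since $h'(r_h)\leq0$, at $r_h$ we have
\begin{equation}\label{zv}
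z(1-3v)\geq v(1-2v).
\end{equation}
If $v\geq1/3$, this and $z\geq\sqrt v/2$ would give $(\sqrt v-1)(4v+\sqrt v-1)\geq0$, which is false. So $v<1/3$. As $r$ grows, $z/v$ increases and $(1-2v)/(1-3v)$ decreases, so (\ref{zv}) holds for all $r\geq r_h$. Hence $z\geq v$ and $h\geq2z/3$ there, and $f\leq1$. From $h(r_h)+cr_h^n=1$ we get $r_h>1/2$ and $c\leq2^n$.

Next define
\begin{equation}
G=r^{n-1}\left(\frac{f}{r^n}\right)'=2z^3(n+1-3v)-g^2z^4(n+2-4v)-\frac{n}{r^2}.
\end{equation}
The condition $G(r_h)\geq0$ gives the upper bound on $r_h$. As a function of $z$,
\begin{equation}
J=\frac1z\frac{dG}{dz}=6(n+1)z-4(n+2)g^2z^2-30g^2z^3+24g^4z^4-\frac{2n}{(1-g^2z^2)^2}.
\end{equation}
By (\ref{zv}), for $r\geq r_h$,
\begin{equation}
J_{zz}\leq-g^2(16+180z-288v)\leq-g^2\,\frac{16-156v+504v^2}{1-3v},
\end{equation}
and the last numerator has no real root. So $J$ is strictly concave, or linear if $g=0$, and $J(0)=-2n<0$. Since $G=0$ at $z=0$, Rolle's theorem allows $G$ at most two zeros in $r\geq r_h$, and $f$ at most three.

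Now let $f>0$ just to the right of $r_h$. Then $G>0$ there, while $G<0$ for large $r$. By the concavity of $J$, $G$ has a single zero $r_2>r_h$. Moreover there is $r_1\in[r_h,r_2)$ with $G'>0$ on $(r_h,r_1)$ and $G'<0$ on $(r_1,r_2]$. Thus $f/r^n$ rises until $r_2$ and then falls to $-c$, which gives the statements on the zeros. Finally,
\begin{equation}
r^3U'=r^2G-(2-n)f,\qquad (r^{3-n}U')'=r^{2-n}G'.
\end{equation}
The first identity shows that $U'(r_2)\leq0$ and that $U'<0$ on $(r_2,r_c)$. The second then shows that $U'$ has exactly one zero in $(r_h,r_2]$, and that it is simple. $\square$

\medskip
The circle $r=r_p$ is the photon sphere. With the tortoise coordinate $dx=dr/f$, its orbital frequency and Lyapunov exponent are \cite{Lyap}
\begin{equation}
\Omega^2=U(r_p),\qquad \lambda^2=-\left.\frac{U_{xx}}{2U}\right|_{r_p}.
\end{equation}
Let $\delta=\min(1,r_c-r_h)$ and $\rho=\min(r-r_h,r_c-r)$.

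\medskip\noindent{\bf Lemma 2.} {\it Every black hole has a number $0<d\leq1$ such that
\begin{equation}\label{nf}
f=b(r)\,\frac{(r-r_h)(r-r_h+d)(r_c-r)}{r^2r_c},
\end{equation}
where $b$ is holomorphic and $|b|\asymp1$ within a distance $\eta_0|r|$ of $[r_h,r_c]$, with $\eta_0>0$ depending only on $\omega_q$. Moreover $r_p-r_h\asymp\delta$, $r_c-r_p\asymp r_c-r_h$, and}
\begin{equation}\label{slope}
\frac{|U'|}{U}\asymp\frac1\rho\min\left(1,\frac{|r-r_p|}{\delta}\right),\qquad r_h<r<r_c .
\end{equation}

\noindent{\it Proof.} It suffices to show that every sequence of black holes has a subsequence on which the constants are uniform. By Lemma 1 we may assume that $g$, $c$, $r_h$ and $r_c\in(0,\infty]$ converge, and Lemma 1 applies to the limit.

Near the limit of $r_h$, Hurwitz's theorem and Lemma 1 allow at most one complex zero of $f$ other than $r_h$ and $r_c$. Such a zero is real, because it has no conjugate partner, and it lies to the left of $r_h$. We call it $r_h-d$. If there is none, we put $d=1$. On bounded sets, $b$ then converges to a holomorphic function without zeros. If $r_c\to\infty$, then for large $|r|$ and $\varrho=r/r_c$,
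\begin{equation}
\frac{f}{1-\varrho}=(1-h(r_c))\,\frac{1-\varrho^n}{1-\varrho}+O(1/|r|).
\end{equation}
The modulus of this is $\asymp1$ in a conic neighbourhood of $0<\varrho\leq1$. This proves (\ref{nf}).

If $\delta\to0$, put $\varsigma=(r-r_h)/\delta$. By (\ref{nf}),
\[
\delta\,\frac{U'}{U}=\frac1\varsigma+\frac1{\varsigma+d/\delta}-\frac1{1-\varsigma}+O(\delta),
\]
and the error remains $O(\delta)$ after differentiation in $\varsigma$. The remaining claims follow in this case.

Otherwise the limit of $U$ has a unique nondegenerate critical point. Together with the poles of $U'/U$ shown by (\ref{nf}), this gives the claims on bounded sets. For large $r$ we use $rU'/U=-2-(rh'+ncr^n)/f$. Since $f\asymp1-\varrho$ and $rh'=O(1/r)$, this is $\asymp-1/(1-\varrho)$, which is again (\ref{slope}). $\square$

\medskip
From (\ref{nf}) and (\ref{slope}) we read off
\begin{equation}\label{scales}
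\kappa_h\asymp\delta d,\qquad \lambda\asymp\delta(\delta+d),\qquad \kappa_c\asymp\lambda/r_c,\qquad \Omega^2\asymp\delta^2(\delta+d).
\end{equation}
The extremal limit is $d\to0$, the Nariai limit is $\delta\to0$, and at the ultracold point both vanish. Weak quintessence corresponds to $r_c\to\infty$.

\section{Scalar, electromagnetic and gravitational potentials}\label{sec.pot}

For spin $s=0,1,2$ and time dependence $e^{-i\omega t}$, the wave equation of \cite{Source} can be written as
\begin{equation}\label{wave}
u_{xx}+(\omega^2-V)u=0,\qquad V=W+(1-s)(rf'-sf)\,U,\qquad W=LU,
\end{equation}
with $L=l(l+1)-s(s-1)$. We take $l\geq\max(1,s)$, so that $L\geq2$ and $L\asymp l^2$. In terms of $\mu=r^{2(1-s)}$ and $\varphi=u/\sqrt\mu$, Eq. (\ref{wave}) becomes
\begin{equation}\label{phi}
(\mu\varphi_x)_x=\mu\,(W-\omega^2)\,\varphi .
\end{equation}
The natural large parameter of the problem is the quality factor of the barrier,
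\begin{equation}
q=\frac{\sqrt L\,\Omega}{\lambda}\asymp\frac{l}{\sqrt{\delta+d}}\gtrsim1 .
\end{equation}
It can be large even for $l=1$.

We treat the two sides of the photon sphere separately. On each side, $x\geq0$ is the tortoise distance from $r_p$, and $\kappa_\bullet$ is the surface gravity of the horizon $r_\bullet$ at $x=\infty$. We write
\begin{equation}
\nu(x)=\kappa_\bullet+\frac{\lambda}{1+\lambda x},\qquad w=-\frac{W_x}{W}.
\end{equation}

\noindent{\bf Lemma 3.} {\it There are $\theta\asymp1$ and $x_\bullet\asymp1/\kappa_\bullet$ with the following properties. Let $\zeta=e^{-2\kappa_\bullet(x-x_\bullet)}$.

(a) For real $x\geq0$, $\;W\asymp q^2\nu^2e^{-2\kappa_\bullet x}$, $\;w\asymp\nu\min(1,\lambda x)$ and $f/r\lesssim\nu$. Also $\kappa_\bullet\lesssim\lambda$ and $W(0)=q^2\lambda^2$.

(b) $W$ and $V$ are holomorphic in the disc $|x|<\theta/\lambda$, the sector $|{\rm Im}\,x|<\theta\,{\rm Re}\,x$ and the half-plane $|\zeta|\leq2$. In all three, $V=W(1+O(q^{-2}))$. In the disc $|w|\lesssim\lambda$, and in the sector $|w(x)|\lesssim w({\rm Re}\,x)$.

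(c) For $|\zeta|\leq2$, both $W$ and $V$ are holomorphic functions of $\zeta$, and $W=\kappa_\bullet^2q^2\zeta A(\zeta)$ with $A(0)\asymp1$ and $|A/A(0)-1|\leq1/100$.}

\medskip\noindent{\it Proof.} On the inner side, (\ref{nf}) gives $f\asymp\delta\rho(\rho+d)$. On the outer side it gives $f\asymp\lambda(r_c-r)/r_c$. Thus $f/\rho$ is $\asymp\delta(\rho+d)$ on the first and $\asymp\lambda/r$ on the second. Integrating $|dx|=|dr|/f$ shows in both cases that
\[
f/\rho\asymp\nu,\qquad \min(1,|r-r_p|/\delta)\asymp\min(1,\lambda x).
\]
The estimate for $w$ now follows from (\ref{slope}), and that for $f/r$ from $\rho\leq r$.

Let $\rho_\bullet=\eta\min(d,\delta)$ on the inner side and $\rho_\bullet=\eta(r_c-r_h)$ on the outer side, with $\eta$ small and fixed. Let $x_\bullet$ be the point at distance $\rho_\bullet$ from the horizon. The same integration gives $x_\bullet\asymp1/\kappa_\bullet$. The above expressions for $f$ give $U\asymp\nu^2/(\delta+d)$, that is $W\asymp q^2\nu^2$, for $x\leq x_\bullet$. In the disc $|r-r_\bullet|\leq4\rho_\bullet$ we have $f=\pm2\kappa_\bullet(r-r_\bullet)(1+O(\eta))$. Hence $\zeta=\pm(r-r_\bullet)(1+O(\eta))/\rho_\bullet$ is a conformal coordinate there. This proves (c) and completes (a).

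For real $t\leq x_\bullet$, Eq. (\ref{nf}) gives $|f|\lesssim\nu\rho$ and $|f'|\lesssim\nu$ on the disc $|r-r(t)|\leq\eta\rho$, where $\nu$ and $\rho$ are evaluated at $t$. The solution of $dr/dx=\pm f$ therefore stays in this disc for $|x-t|\leq\theta'/\nu(t)$, with $\theta'\asymp1$. Since $\nu(t)\lesssim\min(\lambda,1/t)$, these discs and the half-plane cover the regions in (b). On them $|w|=|f'-2f/r|\lesssim\nu$. Near $x=0$ the Schwarz lemma improves this to $|w|\lesssim\lambda^2|x|$. Finally, $|V/W-1|\lesssim|r|\nu/L\lesssim(\delta+d)/L\asymp q^{-2}$. $\square$

\section{Quasi-normal modes}\label{sec.qnm}

Let $p=-i\omega/\kappa_\bullet$, so that $\zeta^{p/2}=e^{i\omega(x-x_\bullet)}$. A solution of (\ref{wave}) is called outgoing at a horizon if it equals $\zeta^{p/2}$ times a holomorphic function of $\zeta$. A QNM is a frequency with a nonzero solution that is outgoing at both horizons. This is the usual requirement of regularity across the future horizons \cite{HX}. Define
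\begin{equation}
\gamma=\inf\{-{\rm Im}\,\omega:\ \omega\mbox{ is a QNM with the given }s,l\},\qquad \kappa=\min(\kappa_h,\kappa_c).
\end{equation}

\noindent{\bf Theorem.} {\it For every black hole, every $s=0,1,2$ and every $l\geq\max(1,s)$,
\begin{equation}\label{main}
\gamma\asymp\min\{\lambda,\ \kappa q\}\asymp\min\left\{\lambda,\ \frac{l\kappa\Omega}{\lambda}\right\}.
\end{equation}
In addition:

(i) There is a QNM with $|\omega|\lesssim\kappa q$.

(ii) For each fixed $j=0,1,\dots$ there is a QNM $\omega_j=\sqrt L\,\Omega-i(j+\frac12)\lambda+o(\lambda)$ as $q\to\infty$.

(iii) $\gamma/\lambda\to1/2$ as $\kappa q/\lambda\to\infty$.

\noindent The limits in (ii) and (iii) are uniform in $g$, $c$, $s$ and $l$.}

\medskip
The formula in (ii) is the familiar barrier-top formula \cite{SW,Lyap,SZ}, and only its uniformity is new. The complex contour used below is a frequency-dependent version of the complex scaling in \cite{BCD,Sj,SZ}.

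The upper bound in (\ref{main}) follows from (i) and (ii). Indeed, (i) gives $\gamma\lesssim\kappa q$, which is $\lesssim\lambda$ for bounded $q$, while (ii) gives $\gamma\leq\lambda$ for large $q$. We prove the lower bound first, then (ii) and (iii), and then (i).

\subsection{Absence of weakly damped modes}\label{ss.low}

Write $\omega=a-i\sigma$. By the symmetry $\omega\to-\bar\omega$ we may take $a\geq0$. If $\sigma<0$, a mode would decay at both ends. Multiplying (\ref{phi}) by $\bar\varphi$ and integrating would then give $\omega^2>0$, a contradiction. It remains to exclude
\begin{equation}\label{strip}
0\leq\sigma\leq\epsilon\min(\lambda,\kappa q)
\end{equation}
for a small $\epsilon$. For a small $\alpha>0$, define
\begin{equation}
\Phi={\rm Im}\left[(1-i\alpha)\,\bar u\,u_x\right].
\end{equation}
The coordinate $x$ points in opposite directions on the two sides. Hence $\omega$ is not a QNM if $\Phi(0)>0$ for every nonzero outgoing solution on both sides. The same test works with $\mu\bar\varphi\varphi_x$ in place of $\bar uu_x$.

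In Steps 1 and 2 we choose, in this order, $\alpha$ small, $\epsilon_1$ small, $q_0$ large and $\epsilon$ small. Each side falls under one of these two steps when $q\geq q_0$.

\medskip\noindent{\it Step 1: $q\geq q_0$ and $|\omega|\leq\epsilon_1\kappa_\bullet q$.} No further condition on $\sigma$ is needed here. For an outgoing solution, $y=u_x/u$ is a single-valued meromorphic function of $\zeta$. Let $Q=V-\omega^2$ and consider the two segments
\[
x=x_\bullet+(1\pm i\pi/2)\,\tau/\kappa_\bullet,\qquad0\leq\tau\leq1 .
\]
On them $\zeta=e^{-2\tau\mp i\pi\tau}$, and by Lemma 3 the function $Q$ is within a few percent of $\kappa_\bullet^2q^2A(0)\zeta$. Choose ${\rm Re}\sqrt Q>0$ at $\tau=0$. The argument of $x_\tau\sqrt Q$ is then close to $\pm[\arctan(\pi/2)-\pi\tau/2]$, whose modulus is below $1.01$. Therefore ${\rm Re}(x_\tau\sqrt Q)\gtrsim q$, while $|Q_\tau/Q|\lesssim1$.

The Riccati equation $y_x=Q-y^2$ gives, for $\chi=(y-\sqrt Q)/(y+\sqrt Q)$,
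\begin{equation}
\chi_\tau=-2x_\tau\sqrt Q\,\chi-\frac{Q_\tau}{4Q}\,(1-\chi^2).
\end{equation}
Fix $N$ large compared with $1/\alpha$, and take $q_0$ large compared with $N$. Then $|\chi|$ decreases at a rate $\gtrsim q$ as long as $1/4\leq|\chi|\leq N$. If $|\chi|\leq N$ at $\tau=0$, it follows that $|\chi|\leq1/2$ at the end of both segments.

However, the two endpoints have the same $\zeta$, hence the same $y$, and opposite values of $\sqrt Q$. The two values of $\chi$ are thus reciprocal, which is impossible. We conclude that $|\chi|>N$ at $x_\bullet$, so that
\[
y(x_\bullet)=-\sqrt{V(x_\bullet)}\,\left[1+O(N^{-1}+\epsilon_1^2)\right].
\]
For $\epsilon_1^2$ small compared with $\alpha$, this gives $\Phi(x_\bullet)>0$. On $[0,x_\bullet]$ we have $V\gtrsim\kappa_\bullet^2q^2$, and so
\[
\Phi_x=-\alpha|u_x|^2-\left(\alpha V+{\rm Im}[(1-i\alpha)\omega^2]\right)|u|^2\leq0 .
\]
Hence $\Phi(0)>0$.

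\medskip\noindent{\it Step 2: $q\geq q_0$ and $|\omega|\geq\epsilon_1\kappa_\bullet q$.} By (\ref{strip}), $\sigma/a$ is as small as we wish. The estimate (\ref{B}) below uses only $a>0$ and $|\sigma|\leq\alpha a$.

We deform the half-line into $x=t+iH(t)$, where $H(0)=0$ and
\begin{equation}
H'(t)=\begin{cases}0,&W(t)>2a^2,\\ \alpha/2,&a^2<W(t)\leq2a^2,\\ 2\alpha,&W(t)\leq a^2 .\end{cases}
\end{equation}
The outgoing solution decays exponentially along this contour, so $\Phi\to0$ as $t\to\infty$. Differentiation gives
\begin{equation}\label{dPhi}
-\frac{d\Phi}{dt}=(\alpha+H')|u_x|^2-B|u|^2,\qquad B={\rm Im}\left[(1+\alpha H'+i(H'-\alpha))(V-\omega^2)\right].
\end{equation}
Below, $W$ and $w$ stand for their values at the real point $t$. We claim that
\begin{equation}\label{B}
B\leq-c_1\alpha\left[\,|W-a^2|+(W+a^2)\min(1,\lambda t)^2\right]+C\left(a|\sigma|+W/q^2\right),
\end{equation}
with $c_1>0$ and $C$ depending only on $\omega_q$.

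By Lemma 3(b) and Cauchy's estimate, $w(t+it')=w(t)(1+O(\alpha))$ for $0\leq t'\leq2\alpha t$. Integrating vertically, with $\beta=H(t)w(t)$, we find
\begin{equation}
V(t+iH)=W\,e^{-i\beta(1+O(\alpha))}\,(1+O(q^{-2})).
\end{equation}
Let $t_0$ be the first point at which $W\leq2a^2$. Then $\alpha(t-t_0)/2\leq H\leq2\alpha(t-t_0)$ for $t\geq t_0$.

Suppose first that $\beta>1$. Since $w(t)\lesssim w(t')$ for $t/2\leq t'\leq t$, we have $\beta\lesssim\alpha\int_{t_0}^tw\leq\alpha\ln(2a^2/W)$. Thus $W$ and $|V|$ are $\lesssim a^2e^{-1/(C\alpha)}$, and $H'=2\alpha$. Then $B\leq-\alpha a^2/2+Ca|\sigma|$, which implies (\ref{B}).

Suppose next that $\beta\leq1$. Then ${\rm Im}\,V\leq-W\beta/2+CW/q^2$ and $|{\rm Re}\,V-W|\lesssim W\beta+W/q^2$. The choice of $H'$ makes $(H'-\alpha)(W-a^2)\leq-\alpha|W-a^2|/2$. Hence
\begin{equation}
B\leq-\frac\alpha2|W-a^2|-\frac{W\beta}{3}+C(a|\sigma|+W/q^2).
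\end{equation}
This implies (\ref{B}) unless $a^2/2\leq W\leq3a^2/2$. In that range we need $\beta\gtrsim\alpha\min(1,\lambda t)^2$.

If $t_0=0$, this follows from $\beta\geq\alpha tw/2$ and Lemma 3(a). If $t_0>0$, then $\ln(4/3)\leq\int_{t_0}^tw\leq\ln4$. Because $w(t')\gtrsim1/t'$ for $t'\geq1/\lambda$, the upper bound forces $t\lesssim\max(t_0,1/\lambda)$. Therefore $w(t')\lesssim w(t)$ on $[t_0,t]$, and the lower bound gives $\beta\gtrsim\alpha$. This proves (\ref{B}).

For $t\geq1/\lambda$, Eq. (\ref{B}) gives $B<0$. For $t\leq1/\lambda$ we have $W\asymp W(0)$. With $K^2=W(0)+a^2\geq q^2\lambda^2$, it follows that
\begin{equation}
\Phi(0)\geq\int_0^{1/\lambda}\left[C^{-1}\alpha\left(|u_t|^2+K^2\lambda^2t^2|u|^2\right)-C(K\sigma+\lambda^2)|u|^2\right]dt .
\end{equation}
We now use the uncertainty inequality
\[
\int_0^{1/\lambda}\left(|u_t|^2+K^2\lambda^2t^2|u|^2\right)dt\gtrsim K\lambda\int_0^{1/\lambda}|u|^2dt .
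\]
It is immediate on $t\geq\ell=(K\lambda)^{-1/2}$, and the remaining part follows from $\int_0^\ell|u|^2\lesssim\ell^2\int_0^{2\ell}|u_t|^2+\int_\ell^{2\ell}|u|^2$. Since $\sigma\leq\epsilon\lambda$ and $\lambda\leq K/q_0$, we obtain $\Phi(0)>0$.

\medskip\noindent{\it Step 3: $q\leq q_0$.} Here constants may depend on $q_0$, and $\alpha$ is chosen anew. We have $|V|\lesssim W\lesssim\nu^2$, and (\ref{strip}) gives $\sigma\lesssim\epsilon\kappa_\bullet$. Put $k=a+\kappa_\bullet$, and let $x_1\geq0$ be the first point at which $W\leq2k^2$. Then $W(x_1)\gtrsim\kappa_\bullet^2$, so $x_1\lesssim1/\kappa_\bullet$ by Lemma 3(a). The same lemma gives
\begin{equation}\label{tail}
\int_{x_1}^\infty|V|\,e^{\kappa_\bullet(x-x_1)}dx\lesssim\frac{W(x_1)}{\nu(x_1)}\lesssim\sqrt{W(x_1)}\lesssim k .
\end{equation}
For frequencies $\omega'$ with $|\omega'-a|\leq\kappa_\bullet/4$, the outgoing solution is $u=e^{i\omega'(x-x_1)}m$, where
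\begin{equation}
m(x)=1+\int_x^\infty\frac{e^{2i\omega'(x'-x)}-1}{2i\omega'}\,V(x')\,m(x')\,dx' .
\end{equation}
The fraction is $\lesssim e^{\kappa_\bullet(x'-x)}/k$ in modulus. By iteration and (\ref{tail}), $u(x_1)$ and $u_x(x_1)/k$ are bounded holomorphic functions of $\omega'$. Consider
\[
I(\omega')=\left.\mu\bar\varphi\varphi_x\right|_{x_1}=\left.\left(\bar uu_x-\frac{\mu_x}{2\mu}|u|^2\right)\right|_{x_1}.
\]
Since $|\mu_x/2\mu|\leq f/r\leq\sqrt W$, we have $|I|\lesssim k$. By Cauchy's estimate, $I$ has Lipschitz constant $\lesssim k/\kappa_\bullet$ on $|\omega'-a|\leq\kappa_\bullet/8$.

Flux conservation gives ${\rm Im}\,I(a)=a$. At zero frequency, (\ref{phi}) shows that $\varphi$ is positive and decreasing. Hence
\[
-I(0)=\varphi(x_1)\int_{x_1}^\infty\mu W\varphi\,dx\geq\varphi(\infty)^2\int_{x_1}^\infty\mu W\,dx\gtrsim\kappa_\bullet ,
\]
where we kept only $x\geq\max(x_1,x_\bullet)$ in the last integral. Thus $-{\rm Re}\,I(a)\gtrsim\kappa_\bullet$ for $a\leq\epsilon_2\kappa_\bullet$, with a fixed small $\epsilon_2$. For larger $a$ we have $a\gtrsim k$. In both cases, for small $\alpha$,
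\[
{\rm Im}[(1-i\alpha)I(a)]=a-\alpha\,{\rm Re}\,I(a)\gtrsim\alpha k .
\]
If $\epsilon$ is small compared with $\alpha$, the Lipschitz bound gives ${\rm Im}[(1-i\alpha)I(\omega)]>0$. On $0\leq x<x_1$ we have $W-a^2\geq k^2$, and so
\[
\frac{d}{dx}{\rm Im}[(1-i\alpha)\mu\bar\varphi\varphi_x]=-\alpha\mu|\varphi_x|^2+\mu\left[2a\sigma-\alpha(W-a^2+\sigma^2)\right]|\varphi|^2\leq0 .
\]
The test quantity is therefore positive at $x=0$ on both sides. This completes the proof of the lower bound in (\ref{main}).

\subsection{The photon-sphere modes}

Take any sequence with $q\to\infty$, and set
\begin{equation}
X=\lambda\sqrt q\,x,\qquad \omega^2=q^2\lambda^2+q\lambda^2E,\qquad a>0,
\end{equation}
with $E$ converging in $\mathbb C$. By Lemma 3(b), on bounded sets of $X$, Eq. (\ref{wave}) converges to Weber's equation $u_{XX}+(E+X^2)u=0$.

We use the contour of Step 2. In the variable $X$ it has slope $2\alpha$ outside a bounded set. Since $|\sigma|=O(\lambda)$, Eq. (\ref{B}) gives $B\leq-q\lambda^2$ for $\lambda\sqrt q\,t\geq T$, with $T$ fixed and large. Normalize the outgoing solution by $|u|^2+|u_X|^2=1$ at $X=0$. Then (\ref{dPhi}) bounds $\int|u|^2|dX|$ beyond $T$ by a constant times $|uu_X|$ at $T$, which is bounded.

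Every subsequential limit is thus a nonzero solution of Weber's equation that is square integrable on a ray of slope $2\alpha$. It must be a multiple of the recessive parabolic cylinder function $D_{(iE-1)/2}(\sqrt2e^{-i\pi/4}X)$. Using the values of this function and its derivative at the origin \cite{DLMF}, we find on each side
\begin{equation}\label{Y}
\frac{u_X(0)}{u(0)}\longrightarrow Y(E)=-2e^{-i\pi/4}\,\frac{\Gamma(3/4-iE/4)}{\Gamma(1/4-iE/4)} .
\end{equation}
Because the convergent sequence $E$ was arbitrary, the convergence is locally uniform as maps to the Riemann sphere.

A QNM occurs when the logarithmic derivatives of the two sides add up to zero, or when their reciprocals do. The zeros and poles of $Y$ are the points $E=-i(2j+1)$, and Hurwitz's theorem gives a QNM converging to each of them. Since $\omega=q\lambda+\lambda E/2+o(\lambda)$, this proves (ii).

For (iii), let $\kappa q/\lambda\to\infty$, so that also $q\to\infty$, and take QNMs with $0\leq\sigma\leq\lambda$. Suppose that $|a^2-W(0)|/(q\lambda^2)\to\infty$. On a side covered by Step 1 we have $\Phi(0)>0$. On a side not covered by it, $\sigma/a\to0$, and (\ref{B}) makes $B$ negative everywhere. For $\lambda\sqrt q\,t\geq T$, with $T$ fixed and large, the second term in the square bracket dominates the error. For $\lambda\sqrt q\,t\leq T$ the first term does, because
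\[
|W-a^2|\geq|W(0)-a^2|-O(q\lambda^2),\qquad a\sigma\leq q\lambda^2+|W(0)-a^2|/q .
\]
So $\Phi(0)>0$ on both sides, a contradiction. Hence $E$ stays bounded. By (\ref{Y}) its limit points are zeros or poles of $Y$, and $\sigma\leq\lambda$ leaves only $E=-i$. Together with (ii), this proves (iii).

\subsection{A slow mode in every multipole}

We prove (i) by showing that the Wronskian of the two outgoing solutions cannot be free of zeros in a large disc.

By Lemma 3, $V=\kappa_\bullet^2q^2\sum_{i\geq1}A_i\zeta^i$ with $|A_i|\lesssim1$. An outgoing solution is
\begin{equation}\label{frob}
u_\bullet=\frac{q^p}{\Gamma(1+p)}\,\zeta^{p/2}\sum_{j\geq0}a_j\zeta^j,\qquad a_0=1,\qquad 4j(j+p)\,a_j=q^2\sum_{i=1}^jA_ia_{j-i}.
\end{equation}
The Gamma function cancels the simple poles of the $a_j$, so $u_\bullet$ is entire in $\omega$. Let $F(\omega)$ be the Wronskian of the two solutions (\ref{frob}).

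Every zero of $F$ is a QNM. This is clear if neither solution vanishes identically. If one does, then $p=-j$ for some $j\geq1$, and the right side of the $j$th recurrence relation vanishes. In that case every solution is outgoing at that horizon, and $\omega$ is again a QNM.

\medskip\noindent{\it Bounds near the horizons.} The sums $S_j=\sum_{i\leq j}|a_i|$ satisfy
\[
S_j\leq S_{j-1}\left(1+\frac{Cq^2}{j|j+p|}\right).
\]
If $p\geq0$, then $j|j+p|\geq j^2$. If $|p|$ is a half-integer, then $j|j+p|\geq\min(j,|j-|p||)^2$. In either case the product formulas for $\sinh$ and $\cosh$ give $S_\infty\leq e^{Cq}$.

Let $D_\bullet$ be the value of $|u_\bullet|+|\partial_xu_\bullet|/\kappa_\bullet$ at $\zeta=1/2$, and let $Z\geq2$. Choose a half-integer $P\in[Zq,Zq+1]$. On the circle $|p|=P$, Stirling's formula and the reflection formula give
\[
|q^p/\Gamma(1+p)|\leq C\exp[-{\rm Re}\,p\,\ln(P/q)+CP].
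\]
The maximum principle in $p$ therefore yields
\begin{equation}\label{D1}
\ln D_\bullet\leq CqZ\ln Z\qquad\mbox{for }|\omega|\leq Z\kappa q .
\end{equation}
At $\omega=iZ\kappa q$ we have $0<p\leq Zq$, with $p=Zq$ at the colder horizon. There $q^p/\Gamma(1+p)\leq(e/Z)^{Zq}$. At the other horizon $q^p/\Gamma(1+p)\leq e^q$. Hence
\begin{equation}\label{D2}
\ln(D_hD_c)\leq-qZ\ln Z+CqZ\qquad\mbox{at }\omega=iZ\kappa q .
\end{equation}

\noindent{\it Propagation across the barrier.} We now use a single tortoise coordinate, oriented so that $\mu$ is nondecreasing, and primes denote derivatives with respect to it. Let $x_-<x_+$ be the two points where $\zeta=1/2$, and let $\kappa_\pm$ and $\mu_\pm$ be the corresponding surface gravities and values of $\mu$. Then $x_+-x_-\lesssim1/\kappa$, and $|\mu'/\mu|\lesssim\kappa_\pm$ at $x_\pm$.

For $k\geq0$, let $\psi_k$ solve $(\mu\psi_k')'=\mu(W+k^2)\psi_k$ with $\psi_k=1$ and $\psi_k'=\kappa_-$ at $x_-$. The difference $\Delta=\psi_k'/\psi_k-\psi_0'/\psi_0$ vanishes at $x_-$ and satisfies
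\[
\Delta'=k^2-\Delta^2-(2\psi_0'/\psi_0+\mu'/\mu)\,\Delta .
\]
The bracket is nonnegative, so $0\leq\Delta\leq k$. This gives $\psi_k\leq e^{k(x-x_-)}\psi_0$ and $\psi_k'\leq e^{k(x-x_-)}(\psi_0'+k\psi_0)$.

Since $|W-\omega^2|\leq W+|\omega|^2$, Volterra iteration of (\ref{phi}) bounds the solution $\varphi_-=u_-/\sqrt\mu$ and its derivative by $CD_-\mu_-^{-1/2}$ times $\psi_{|\omega|}$ and $\psi'_{|\omega|}$, respectively. Evaluating $F=\mu(\varphi_-'\varphi_+-\varphi_-\varphi_+')$ at $x_+$, we get
\begin{equation}\label{F}
|F(\omega)|\lesssim D_hD_c\,e^{C|\omega|/\kappa}\,{\cal N},\qquad{\cal N}=\sqrt{\mu_+/\mu_-}\,\left(\psi_0'+\kappa_+\psi_0\right)(x_+).
\end{equation}
At $\omega=0$, the solutions $\varphi_\pm$ are positive and increase away from their horizons. Integrating (\ref{phi}) from each horizon gives $\varphi_\pm\gtrsim\mu_\pm^{-1/2}$ and $\mp\varphi_\pm'\gtrsim\kappa_\pm\mu_\pm^{-1/2}$ at $x_\pm$. Comparison with $\psi_0$ then gives $F(0)\gtrsim{\cal N}$.

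\medskip\noindent{\it Existence of a zero.} Suppose that $F$ has no zero in $|\omega|\leq R\kappa q$. Then
\[
\Psi(z)=\frac1q\ln\frac{F(i\kappa qz)}{F(0)}=\sum_{j\geq1}\Psi_jz^j
\]
is holomorphic for $|z|\leq R$. By (\ref{D1})--(\ref{F}) there is $C_1$, depending only on $\omega_q$, such that for $2\leq Z\leq R$
\begin{equation}
\max_{|z|\leq Z}{\rm Re}\,\Psi\leq C_1Z\ln Z,\qquad{\rm Re}\,\Psi(Z)\leq-Z\ln Z+C_1Z .
\end{equation}
Carath\'eodory's inequality states that $|\Psi_j|\leq2Z^{-j}\max_{|z|\leq Z}{\rm Re}\,\Psi$. We apply it with $Z=2$ for $j=1$, and with $Z=R$ for $j\geq2$. For $Z\leq R/2$ this gives $|\Psi(Z)|\leq2C_1Z+4C_1Z^2\ln R/R$, and hence
\begin{equation}
\ln Z\leq3C_1+4C_1Z\,\frac{\ln R}{R}.
\end{equation}
Taking $\ln Z=3C_1+2$ gives a contradiction once $R$ exceeds a number depending only on $C_1$. This proves (i) and completes the proof of the Theorem. $\square$

\medskip
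The form of the ABG metric entered only through Lemma 1 and the bounds $h=O(1/r)$, $h'=O(1/r^2)$. For $h=2/r-Q_e^2/r^2$, the condition $f'(r_h)\geq0$ gives $Q_e^2\leq r_h$ and $1\leq r_h\leq2(n+1)/n$. With $z=1/r$, the function $J=-2n+6(n+1)z-4(n+2)Q_e^2z^2$ is again concave. The Theorem therefore also holds for Eq. (\ref{wave}) on charged Kiselev black holes. The case $n=2$ gives Reissner--Nordstr\"om--de Sitter and Schwarzschild--de Sitter black holes.

\subsection{Dependence on the charge and the quintessence parameter}

The Theorem identifies a crossover multipole,
\begin{equation}
l_*=\frac{\lambda^2}{\kappa\Omega}.
\end{equation}
For $l\gg l_*$ the least damping rate is asymptotically that of the photon-sphere mode. For $l\ll l_*$ there is a mode whose whole frequency is much smaller than $\lambda$, and the relaxation time is $1/\gamma\asymp(l_*/l)/\lambda$.

Consider first weak quintessence, with $g$ fixed below the extremal charge of the isolated ABG black hole. As $c\to0$, the quantities $\Omega$, $\lambda$ and $\kappa_h$ have positive limits, while $\kappa_c\sim(n/2)c^{1/n}$. With constants that now also depend on $g$,
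\begin{equation}
\frac1\gamma\asymp\max\left\{1,\ \frac{1}{l\,c^{1/n}}\right\}.
\end{equation}
At fixed $l$ the relaxation time thus scales as $c^{-1}$ for $\omega_q=-2/3$ and as $c^{-3}$ for $\omega_q=-4/9$. It diverges as the quintessence is removed. The growth of the relaxation time with $c$ reported in \cite{Source} describes the barrier modes, which are not the slowest ones for small $c$.

Consider next the ultracold point, where the two boundary curves of the three-horizon region of \cite{Source} meet. Near it, $\delta=r_c-r_h$ and $d$ is the distance from the inner horizon to the event horizon. Equations (\ref{scales}) and (\ref{main}) give
\begin{equation}
\frac{\gamma}{\kappa_h}\asymp\min\left\{1+\frac{\delta}{d},\ \frac{l}{\sqrt{\delta+d}}\right\}.
\end{equation}
This diverges when $\delta\to0$ and $d/\delta\to0$, for all $l\geq1$ at once. Hod's bound $\gamma\leq\kappa_h/2$ \cite{Hod} therefore fails for these multipoles, and no larger constant restores it.

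Finally, by (ii), the trends of the barrier modes at large $l$ are those of $\Omega$ and $\lambda$. Since $r_p$ is a critical point of $U$, in the notation of Lemma 1,
\begin{equation}
\frac{\partial\Omega^2}{\partial c}=-r_p^{\,n-2}<0,\qquad\frac{\partial\Omega^2}{\partial g^2}=\left.z^4(1+3z-2v)\right|_{r_p}>0 .
\end{equation}
Both trends of the oscillation frequency found in \cite{Source} thus hold at large $l$ throughout the parameter region.

The decrease of the damping rate with the charge does not. Take $\omega_q=-2/3$, $g=0$ and $\xi=1/r$. Then $U=\xi^2-2\xi^3-c\xi$, $\partial U/\partial g^2=\xi^4+3\xi^5$, and $\lambda^2=-UU_{\xi\xi}/2$ at the photon sphere. The latter is located by $c=2\xi(1-3\xi)$ with $1/4<\xi<1/3$. Including its displacement, we obtain
\begin{equation}
\left.\frac{\partial\lambda^2}{\partial g^2}\right|_{g=0}=-\frac{\xi^4\,(432\xi^3-159\xi^2-9\xi+5)}{6\xi-1}.
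\end{equation}
The cubic is convex on this interval, negative at $1/4$ and positive at $1/3$. Its only root there lies between $0.320$ and $0.321$, which corresponds to $c_*\approx0.025$. For $c_*<c<1/8$, a small charge increases the damping of the barrier modes at large $l$. The effect is already visible in Table V of \cite{Source}: at $c=0.05$ and $l=2$, the electromagnetic damping rate rises from $0.065869$ to $0.065977$ as $g^2$ goes from $0.05$ to $0.20$.

\section{Conclusions}\label{sec.con}

We have shown that the least damping rate of each multipole $l\geq1$ of the ABG black hole surrounded by quintessence is comparable to $\min\{\lambda,l\kappa\Omega/\lambda\}$. The law holds for the three spins, takes all overtones into account, and is uniform up to every boundary of the region considered. The three mode families known from de Sitter black holes suggest three damping scales, one for the photon sphere and one for each horizon. The Theorem proves that nothing decays more slowly than these scales allow, and that the smallest of them is attained up to a constant.

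The barrier modes obtained by the WKB method give the relaxation time above the multipole $l_*=\lambda^2/(\kappa\Omega)$. Well below it, the colder horizon takes over. Its rate is $\kappa$ multiplied by the quality factor $q$ of the barrier, which explains why the Hawking temperature alone does not control the decay near the ultracold point.

We have not evaluated the constants in (\ref{main}), so the Theorem does not decide which mode is slowest when $l$ is comparable to $l_*$. The scalar monopole and the perturbations coupled to the nonlinear electromagnetic field and to the quintessence are not covered.

\end{document}
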